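\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\vec}[1]{\boldsymbol{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathop{\rm tr}}

\begin{document}

\begin{center}
{\LARGE Bounding the Odderon: Tensor Meson Photoproduction to All Orders in Gluon Exchange}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the odderon-exchange cross section for $\gamma{\rm p}\to f_2(1270){\rm X}$, summed over all break-up states X and to all orders in eikonal gluon exchange. In the helicity-two channel it is bounded in terms of the two-photon width and the colour-dipole cross section. The bound needs only the sign of the photon--meson overlap. For a Gaussian target with the parameters of Golec-Biernat and W\"usthoff we obtain $\sigma<23$ nb at $W=20$ GeV, and $d\sigma/dt<47$ nb/GeV$^2$ at every energy. An explicit wave function gives 11--15 nb at 20 GeV and 13--27 nb at 200 GeV. Less than 6 nb of the latter lies in the $t$ range searched by H1. For a target of independent colour sources we prove that higher cumulants cannot remove the odderon. They can only increase the three-gluon cross section. To all orders they can lower the cross section summed over $C$-even states by at most a factor of 15.
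\end{abstract}

\section{Introduction}

The subject of this paper is the reaction $\gamma{\rm p}\to f_2(1270){\rm X}$ at high energy, with X any state into which the proton can dissociate. The photon and the $f_2$ have opposite charge parity, so the reaction isolates the odderon \cite{nico} among the strong exchanges.

Berger, Donnachie, Dosch and Nachtmann \cite{bddn} calculated it in the model of the stochastic vacuum. They kept the lowest odderon term, used a quark-diquark proton, and restricted X to the N(1520) and N(1535). At $W=20$ GeV they found 21 nb, with a forward value of 97 nb/GeV$^2$. Nearly all of it came from the transition of photon helicity $\pm1$ to meson helicity $\pm2$. They attached a factor of two to the result because of its sensitivity to wave functions and model parameters. H1 then reported a preliminary limit of 16 nb at $W=200$ GeV \cite{h1}. Donnachie, Dosch and Nachtmann \cite{missing} discussed possible reasons: the wave functions, a low odderon intercept, and a six-field cumulant that cancels the factorised term.

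Break-up has also been treated with the perturbative three-gluon odderon when there is a hard scale \cite{hard}. Recent dipole calculations of $C$-even meson production \cite{recent} keep the target intact and need the mean odderon amplitude as a separate input.

We use the fact that the sum over X measures the mean \emph{square} of the odderon amplitude, which is constrained by the pomeron. Several ingredients are known. The two-dipole correlator of a Gaussian target was found in \cite{bgv} and applied to dissociative vector meson production in \cite{mw}. Its $C$-odd part generates odd azimuthal harmonics in pA collisions \cite{odd}. The SU(3) constraint on a single dipole was pointed out in \cite{lrrw}, and odderon and two-photon couplings were related by flavour factors in \cite{kn}. To our knowledge the following results are new:
\begin{itemize}
\item the upper bounds (\ref{any}), (\ref{gaussbound}), (\ref{tot}) and (\ref{fwd}), which do not depend on the shape of the meson wave function;
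\item the all-order determination (\ref{bracket}) of the cross section, which contains no free odderon parameter;
\item the lower bounds (\ref{three}) and (\ref{sharp}), which allow arbitrary higher cumulants.
\end{itemize}

Section 2 sets up the sum over X, and Section 3 normalises the photon--meson overlap. We derive the upper bounds in Section 4 and evaluate the cross section in Section 5. Section 6 deals with higher cumulants. In Section 7 we compare with experiment and state the limitations. Appendix A treats the colour algebra and Appendix B the integrals.

\section{Tensor meson production with nucleon break-up}

We work in the eikonal dipole picture \cite{na91,oddop}. The photon turns into a quark at $\vec x=\vec b+\bar z\vec r$ and an antiquark at $\vec y=\vec b-z\vec r$, with momentum fractions $z$ and $\bar z=1-z$. In a given colour field the pair scatters with
\begin{equation}
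S(\vec x,\vec y)=\tfrac13\tr V_{\vec x}V_{\vec y}^\dagger=1-N+iO ,
\end{equation}
where $V\in{\rm SU(3)}$ is a lightlike Wilson line. The pomeron part $N$ is even under $\vec x\leftrightarrow\vec y$ and the odderon part $O$ is odd. Brackets denote the average in the unpolarised proton. The dipole cross section is $\sigma_{\rm dip}(r)=2\int d^2b\,\av N$.

Let $\Phi(\vec r,z)=\sum\Psi_f^*\Psi_\gamma$ be the overlap of the wave functions, summed over flavours and quark helicities, and write $\int_r=\int d^2r\,dz/4\pi$. Charge conjugation gives $\Phi(-\vec r,\bar z)=-\Phi(\vec r,z)$. The same substitution interchanges $\vec x$ and $\vec y$, so $N$ drops out. Up to a constant phase the profile function is
\begin{equation}
A(\vec b)=\int_r\Phi(\vec r,z)\,O(\vec x,\vec y).
\end{equation}
We neglect the longitudinal momentum transfer and sum over X by completeness \cite{gw,mw}. With $t=-\vec\Delta^2$,
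\begin{equation}
\frac{d\sigma}{dt}=\frac1{4\pi}\int d^2b\,d^2b'\,e^{i\vec\Delta\cdot(\vec b-\vec b')}\av{A(\vec b)A^*(\vec b')},
\qquad
\sigma=\int d^2b\,\av{|A(\vec b)|^2}.
\label{cross}
\end{equation}
No baryon wave function appears. The target enters only through
\begin{equation}
C=\av{O(\vec x,\vec y)\,O(\vec x',\vec y')},
\end{equation}
which can be nonzero even if $\av O=0$. If we also sum over all $C$-even $q\bar q$ states, we get
\begin{equation}
\sigma_+=\int_r|\Psi_\gamma|^2\int d^2b\,\av{O^2}.
\label{plus}
\end{equation}

\section{The photon--tensor meson overlap}

Until Section 6, $\sigma$ refers to real photons and to the channel $\lambda_f=2\lambda_\gamma$, which dominates in \cite{bddn}. Parity makes the two photon helicities equivalent. For $\lambda_\gamma=1$, rotational invariance gives $\Phi=e^{-i\theta}\phi(r,z)$, where $\theta$ is the azimuth of $\vec r$.

Our one assumption on the shape of the overlap is that $\phi\ge0$ once a constant phase is removed. This is natural for a meson with no radial node. It holds for the wave function of \cite{bddn}, which gives
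\begin{equation}
\phi\propto(z\bar z)^{3/2}e^{-m_f^2\xi^2/2\omega^2}e^{-\omega^2r^2/2}
\Big[m^2rK_0(mr)+\omega^2r^2(z^2+\bar z^2)\,mK_1(mr)\Big].
\label{wf}
\end{equation}
Here $\xi=\frac12-z$, $m$ is the quark mass and $\omega=0.53$ GeV. We define a moment $M$ and a probability measure $\mu$ by
\begin{equation}
M=\int_r r\phi ,\qquad d\mu=\frac{r\,\phi(r,z)}{M}\,\frac{r\,dr\,dz}{2}.
\end{equation}

The moment $M$ is fixed by the two-photon width. To see this, consider photon exchange with a unit point charge. For quark charge $e_q$ the eikonal phase of the pair is $e_q[\varphi(\vec x)-\varphi(\vec y)]$, and the Fourier transform of $\varphi$ has modulus $4\pi\alpha/\vec\Delta^2$. At small $\vec\Delta$ the overlap therefore enters through $|\int_r\Phi_q\,\vec\Delta\cdot\vec r|=|\vec\Delta||M_q|/2$, where $M_q$ is the part of $M$ due to flavour $q$. Inserting this in (\ref{cross}) gives
\begin{equation}
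\frac{d\sigma^\gamma}{dt}\;\to\;\frac{\pi\alpha^2}{|t|}\Big|\sum_qe_qM_q\Big|^2
=\frac{8\pi\alpha\,(2J+1)\,\Gamma_{\gamma\gamma}}{m_f^3\,|t|},\qquad J=2 .
\end{equation}
The last expression is the equivalent-photon formula for a narrow resonance \cite{epa}.

For $f_2=(u\bar u+d\bar d)/\sqrt2$ we have $M_q\propto e_q$, so $M=\frac35\sum e_qM_q$. For the neutral $a_2(1320)$ the factor $\frac35$ becomes 3. Hence
\begin{equation}
M^2_{f_2}=\frac{72}{5}\,\frac{\Gamma_{\gamma\gamma}}{\alpha m_f^3}=2.47\times10^{-3}\ {\rm GeV}^{-2},
\qquad M^2_{a_2}=8.7\,M^2_{f_2}.
\label{M}
\end{equation}
We have used two-photon widths of 2.6 keV and 1.0 keV \cite{pdg}. Strictly, $\Gamma_{\gamma\gamma}$ is the helicity-two part of the width. This part dominates, and using the full width can only weaken an upper bound.

\section{The odderon contribution}

We begin with an arbitrary target. Let $O_1=\int\frac{d\theta}{2\pi}e^{-i\theta}O$, so that $A=M\int d\mu\,O_1/r$. The Cauchy--Schwarz inequality gives $|A|^2\le M^2\int d\mu\,|O_1|^2/r^2$. Since $O$ is real, its harmonics $\pm1$ have equal modulus, and so $|O_1|^2\le\frac12\int\frac{d\theta}{2\pi}O^2$. Therefore
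\begin{equation}
\sigma\le\frac{M^2}{2}\int\frac{d\mu}{r^2}\int d^2b\,\av{O^2}.
\label{master}
\end{equation}
For SU(3) matrices, $S$ lies in the triangle whose corners are the cube roots of unity \cite{lrrw}. This means $|O|\le N/\sqrt3$ and $N\le\frac32$, so $O^2\le N/2$. We conclude that
\begin{equation}
\sigma\le\frac{M^2}{8}\int d\mu\,\frac{\sigma_{\rm dip}(r)}{r^2}
\le\frac95\,\frac{\Gamma_{\gamma\gamma}}{\alpha m_f^3}\,\sup_r\frac{\sigma_{\rm dip}(r)}{r^2}.
\label{any}
\end{equation}
This holds for every distribution of colour fields.

Next we take a Gaussian target \cite{mv}. The fields in different longitudinal slices are independent, Gaussian and isotropic in colour. Their transverse correlation function is the same in each slice up to a weight. Then $\av{S(\vec x,\vec y)}=e^{-G_{xy}}$ is real, so the whole cross section is due to break-up. Define
\begin{align}
P&=G_{xy}+G_{x'y'},\nonumber\\
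\Sigma&=\tfrac12(G_{xy'}+G_{yx'}+G_{xx'}+G_{yy'}),\\
F&=\tfrac12(G_{xy'}+G_{yx'}-G_{xx'}-G_{yy'}).\nonumber
\end{align}
In Appendix A we show that, to all orders and for three colours,
\begin{align}
C&=\int_0^1ds\;\rho(s,F)\,\exp\Big[-(1-s)P-\frac s8(9\Sigma-P)\Big],\label{C}\\
\rho(s,F)&=\sinh\frac{5sF}{8}\;\sum_{k\ge1}\Big(\frac{F^2}{2}\Big)^k\frac{s^{k-1}(1-s)^k}{k!\,(k-1)!}
\equiv\sum_{n=3,5,\dots}\rho_n(s)F^n .\label{rho}
\end{align}
The variable $s$ is the fraction of the target that the dipoles cross in the colour-octet state. The property we need is that \emph{every $\rho_n$ is non-negative}.

For coinciding dipoles $C$ reduces to
\begin{equation}
\av{O^2}=D(G)=\tfrac1{18}\big(1-3e^{-G}+8e^{-9G/4}-6e^{-5G/2}\big)=\tfrac5{96}G^3+\dots
\label{D}
\end{equation}
Appendix B shows that $D(G)\le0.0179\,G$. For any transverse profile of a Gaussian target, (\ref{master}) then gives
\begin{equation}
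\sigma\le0.009\,M^2\,\sup_r\frac1{r^2}\int d^2b\;G_{xy}.
\label{gaussbound}
\end{equation}

To go further we use the model of Golec-Biernat and W\"usthoff (GBW) \cite{gbw}, in which $\sigma_{\rm dip}=\sigma_0(1-e^{-q^2r^2})$ with $q=Q_s/2$. We read it in the usual geometrical way. A dipole with $\vec b$ inside a disc of area $\sigma_0/2$ meets a uniform medium with $G_{xy}=q^2(\vec x-\vec y)^2$, and other dipoles do not interact.

The centres of the two dipoles are separated by $\vec d=\vec b-\vec b'+\xi\vec r-\xi'\vec r'$. One finds $F=q^2\vec r\cdot\vec r'$ and $\Sigma=2q^2\vec d^2+P/2$, so that
\begin{equation}
C=\int_0^1ds\,\rho(s,q^2\vec r\cdot\vec r')\,
\exp\Big[-\Big(1-\frac{9s}{16}\Big)q^2(r^2+r'^2)-\frac94\,s\,q^2\vec d^2\Big].
\label{Cgbw}
\end{equation}
The cross section does not depend on the direction of $\vec\Delta$. We may therefore replace the exponential in (\ref{cross}) by $J_0(|\vec\Delta||\vec b-\vec b'|)$. Symmetry between primed and unprimed variables then replaces $\Phi\Phi'^*$ by $\phi\phi'\cos(\theta-\theta')$. By (\ref{rho}), $C$ has the sign of $\vec r\cdot\vec r'$. Hence
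\begin{equation}
\phi\,\phi'\cos(\theta-\theta')\,\rho(s,q^2\vec r\cdot\vec r')\ge0\quad\mbox{everywhere}.
\label{pos}
\end{equation}
This allows us to estimate under the integral sign.

For the integrated cross section, setting $\vec d=0$ can only increase the result. The angular average of the term of order $n$ then gives a factor $c_n=\int\frac{d\theta}{2\pi}\cos^{n+1}\theta$. Because $n\ge3$, we have $c_n\le\frac38$. With $\psi_n=(qr)^n\exp[-(1-9s/16)q^2r^2]$,
\begin{align}
\sigma&\le\frac{\sigma_0M^2}{2}\sum_nc_n\int_0^1ds\,\rho_n(s)\Big(\int d\mu\,\frac{\psi_n}{r}\Big)^2\nonumber\\
&\le\frac{3\sigma_0M^2}{16}\int\frac{d\mu}{r^2}\sum_n\int_0^1ds\,\rho_n(s)\,\psi_n^2 .
\label{steps}
\end{align}
The last sum is (\ref{Cgbw}) for coinciding dipoles, namely $D(q^2r^2)$. Thus
\begin{equation}
\sigma\le8.4\times10^{-4}\;\sigma_0\,M^2\,Q_s^2 .
\label{tot}
\end{equation}

For the differential cross section, (\ref{pos}) lets us replace $J_0$ by 1 and extend the $\vec b'$ integral to the whole plane. This integral, divided by $4\pi$, equals $1/(9sq^2)$ for all $\xi$ and $\xi'$. Repeating the steps in (\ref{steps}) gives
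\begin{equation}
\frac{d\sigma}{dt}\le\frac{\sigma_0M^2}{48}\int d\mu\,B(q^2r^2),
\qquad
B(G)=\frac1G\int_0^1\frac{ds}{s}\,\rho(s,G)\,e^{-(2-9s/8)G}.
\label{B}
\end{equation}
In Appendix B we find $B(G)<0.039$. So, for all $t$,
\begin{equation}
\frac{d\sigma}{dt}\le8.2\times10^{-4}\;\sigma_0\,M^2 .
\label{fwd}
\end{equation}
The saturation scale has dropped out, and with it the energy. Both (\ref{tot}) and (\ref{fwd}) survive an average over event-by-event fluctuations of $Q_s^2$.

\section{The size of the cross section}

We use the parameters of \cite{gbw}: $\sigma_0=23.03$ mb and $Q_s^2=(x_0/x)^{0.288}$ GeV$^2$ with $x_0=3.04\times10^{-4}$. We set $x=m_f^2/W^2$. Then (\ref{tot}) and (\ref{fwd}) read
\begin{equation}
\sigma<48\ {\rm nb}\times\frac{Q_s^2}{{\rm GeV}^2},\qquad
\frac{d\sigma}{dt}<47\ {\rm nb/GeV}^2 .
\label{numbers}
\end{equation}
At $W=20$ GeV the first limit is 23 nb. The more general bounds (\ref{gaussbound}) and (\ref{any}) give 31 nb and 0.85 $\mu$b.

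For a definite prediction we take the shape (\ref{wf}) in the limit $m\to0$ and normalise it by (\ref{M}). It becomes $r\,e^{-r^2/R^2}$ times an even function of $\xi$, with $R^2=2/\omega^2=7.12$ GeV$^{-2}$.

The weight $(z^2+\bar z^2)(z\bar z)^{3/2}$ alone gives $\overline{\xi^2}=11/224$, and the Gaussian factor in $\xi$ lowers this. So $\overline{\xi^2}<1/20$. At $\vec b=\vec b'$, Jensen's inequality for the average over $\xi$ and $\xi'$ gives
\begin{equation}
e^{-\frac9{80}sq^2(r^2+r'^2)}\;\le\;\overline{e^{-\frac94sq^2(\xi\vec r-\xi'\vec r')^2}}\;\le\;1 .
\label{jensen}
\end{equation}
By (\ref{pos}) both inequalities carry over to $\sigma$. The remaining integrals are done in Appendix B. With $\eta=q^2R^2$ the result is
\begin{equation}
I\big(\eta,\tfrac{11}{20}\big)\;\le\;\frac{2R^2}{\sigma_0M^2}\,\sigma\;\le\;I\big(\eta,\tfrac7{16}\big),
\label{bracket}
\end{equation}
where $\sigma_0M^2/2R^2=4.0\ \mu$b and
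\begin{equation}
I(\eta,\beta)=\frac12\int_{-1}^1c\,dc\;\frac{h_2^3+(h_1+2h_2)\,\eta^2c^2/8}{(h_1h_2-\eta^2c^2/8)^3},
\label{I}
\end{equation}
with $h_1=1+\eta$ and $h_2=1+\eta(\beta-5c/16)$. Numerical values are given in Table 1.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c||c|c||c|}
\hline
$W$ & $Q_s^2$ & $\eta$ & $\sigma$, eq.~(\ref{bracket}) & $d\sigma/dt$, eq.~(\ref{B}) & $\sigma$, eq.~(\ref{tot})\\
(GeV) & (GeV$^2$) & & (nb) & (nb/GeV$^2$) & (nb)\\
\hline
20 & 0.474 & 0.843 & 11--15 & $<35$ & $<23$\\
200 & 1.785 & 3.18 & 13--27 & $<21$ & $<86$\\
\hline
\end{tabular}
\caption{The helicity-two cross section summed over X, for the GBW target. The last column holds for any non-negative overlap.}
\end{center}
\end{table}

At 20 GeV the prediction is at least about half of the shape-independent bound, so that bound cannot be improved by much. The resummation is essential: the lowest-order term, $I=5\eta^3/64$, is already 13 times the upper value in (\ref{bracket}) at this energy.

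\section{The contribution of higher cumulants}

We now drop the Gaussian assumption and ask whether higher cumulants can cancel the odderon, as suggested in \cite{missing}.

Let the target consist of Poisson-distributed independent sources. Source $k$ contributes a factor $u_k(\vec x)\in{\rm SU(3)}$ to the ordered product $V_{\vec x}$. We require only that its colour orientation be random, so that the functions $u_k$ and $\Omega u_k\Omega^\dagger$ are equally probable for any constant $\Omega\in{\rm SU(3)}$. The strength and shape of the sources are arbitrary. Such a target generally has cumulants of every order. The Gaussian target is the limit of many weak sources.

Consider first three-gluon exchange. Write $u_k=\exp(i\alpha_k^at^a)$ and $X^a=\sum_k[\alpha_k^a(\vec x)-\alpha_k^a(\vec y)]$. At lowest order \cite{oddop},
\begin{equation}
O=-\tfrac1{72}\,d^{abc}X^aX^bX^c,\qquad\av{X^aX'^b}=\tfrac32F\,\delta^{ab}.
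\end{equation}
Split $O$ into the part $O_{\rm I}$ in which the three sources are distinct and a remainder $O_{\rm II}$. This is an instance of Hoeffding's orthogonal decomposition \cite{hoeff}.

A term of $O'_{\rm II}$ involves at most two sources. So in each term of $O_{\rm I}O'_{\rm II}$ some source occurs exactly once, and its colour average vanishes. The two parts of the amplitude therefore do not interfere.

In $\av{O_{\rm I}O'_{\rm I}}$ the sources must pair up, which they can do in six ways. For a Poisson distribution the sum over distinct triples factorises. Using $d^{abc}d^{abc}=40/3$, we get
\begin{equation}
\av{O_{\rm I}O'_{\rm I}}=\frac{6}{72^2}\cdot\frac{40}3\Big(\frac32F\Big)^3=\frac5{96}F^3 .
\end{equation}
This is the lowest-order term of (\ref{C}). The part $O_{\rm II}$ adds a squared modulus to (\ref{cross}). Hence, at three-gluon order and for every meson, helicity and $t$,
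\begin{equation}
\frac{d\sigma}{dt}\;\ge\;\frac{d\sigma}{dt}\bigg|_{\rm Gaussian},
\label{three}
\end{equation}
where the Gaussian target has the same two-point function.

For the inclusive cross section (\ref{plus}) we can treat all orders. Let $S_R$ be the character of $V_{\vec x}V^\dagger_{\vec y}$ in the representation $R$, divided by $\dim R$. From $3\otimes\bar3=1\oplus8$ and $3\otimes3=6\oplus\bar3$ we have
\begin{equation}
O^2=\tfrac12\big(|S|^2-{\rm Re}\,S^2\big)=\tfrac1{18}\big(1+8S_8-6\,{\rm Re}\,S_6-3\,{\rm Re}\,S_3\big).
\label{chars}
\end{equation}
The product $V_{\vec x}V_{\vec y}^\dagger$ is nested, with $U=u_k(\vec x)u_k^\dagger(\vec y)$ for one source in the middle. By Schur's lemma the average of $U$ in any irreducible representation is a multiple of the unit matrix. The sources can therefore be removed one at a time. Summing over their number gives
\begin{equation}
|\av{S_R}|=e^{-a_R},\qquad a_R=\int d\nu(U)\Big(1-\frac{{\rm Re}\,\chi_R(U)}{\dim R}\Big),
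\end{equation}
where $\nu\ge0$ is the mean density of sources that produce $U$. The average $\av{S_8}$ is real and positive.

Put $\tr U=p+iw$, and let $e^{i\vartheta_j}$ be the eigenvalues of $U$. We have $\chi_8=|\tr U|^2-1$, $\chi_6=(\tr U)^2-\tr U^\dagger$ and $\tr U^2=(\tr U)^2-2\tr U^\dagger$. These give
\begin{align}
6a_6-8a_8+3a_3&=\int d\nu\;2w^2\ge0,\label{i1}\\
12a_6+8a_8-12a_3&=\int d\nu\,(9+6p-3p^2+w^2)\nonumber\\
&=2\int d\nu\sum_{j<k}(\sin\vartheta_j-\sin\vartheta_k)^2\ge0,\label{i2}\\
18a_3-8a_8&=\int d\nu\,\big[(3-p)^2+w^2\big]\ge0.\label{i3}
\end{align}
Set $v=|\av S|^{1/4}=e^{-a_3/4}$. By (\ref{chars}),
\begin{equation}
18\av{O^2}\ge1-3v^4+Z,\qquad Z=8e^{-a_8}-6e^{-a_6}.
\end{equation}
We claim that $Z\ge8v^3-6v^2$. If $a_8\le\frac34a_3$, then (\ref{i2}) gives $a_6\ge\frac12a_3$ and the claim follows at once.

Otherwise (\ref{i3}) places $a_8$ in the interval $[\frac34a_3,\frac94a_3]$, and (\ref{i1}) gives
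\begin{equation}
Z\ge8e^{-a_8}-6v^{-2}e^{-4a_8/3}.
\end{equation}
The right-hand side rises until $a_8=\frac32a_3$ and then falls, so its minimum is at an end point. The end values are $8v^3-6v^2$ and $8v^9-6v^{10}$. The second exceeds the first by $4v^6[3\sinh a_3-4\sinh\frac34a_3]$, which is non-negative by convexity. This proves the claim, and so
\begin{equation}
\av{O^2}\;\ge\;\tfrac1{18}(1-v)^3(1+3v),\qquad v=|\av S|^{1/4}.
\label{sharp}
\end{equation}
For a given dipole the bound is sharp at every $v$. Equality holds when each $U$ is conjugate to ${\rm diag}(1,-1,-1)$, because then $a_8=\frac34a_3$ and $a_6=\frac12a_3$.

The Gaussian value (\ref{D}) at $e^{-G}=v^4$ can be written as
\begin{equation}
18D=(1-v)^3(1+3v+6v^2+10v^3+12v^4+12v^5+10v^6+6v^7).
\end{equation}
The last factor is at most $1+59v$, which is at most $15(1+3v)$. For targets with the same $|\av S|$ we therefore have
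\begin{equation}
\sigma_+\;\ge\;\tfrac1{15}\,\sigma_+\big|_{\rm Gaussian}.
\end{equation}
The constant in the underlying inequality $\av{O^2}\ge D/15$ is optimal, as the limit $v\to1$ shows.

\section{Discussion}

We have expressed odderon-induced $f_2$ photoproduction in terms of the two-photon width and the dipole amplitude that governs pomeron exchange. Compared with \cite{bddn}, all states X and all orders of eikonal exchange are included, and no baryon wave function is needed. The dependence on the meson wave function is limited by the upper bounds.

The 21 nb found in \cite{bddn} for two resonances is close to the largest value, 23 nb, that the GBW target allows for all X together. The forward value of 97 nb/GeV$^2$ is twice our bound. The targets differ, so there is no contradiction. The comparison does show that no choice of non-negative overlap can produce such a forward peak on the GBW target.

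The H1 limits are 16 nb for the $f_2$ and 96 nb for the $a_2$, and are quoted for $0.02<|t|<0.3$ GeV$^2$ \cite{h1}. In this range (\ref{numbers}) allows about 13 nb for the helicity-two $f_2$, whatever the shape of the overlap. With the shape used in Section 5 we find less than 6 nb for the $f_2$ and less than 52 nb for the $a_2$. For the $a_2$ the shape-independent bound, about 115 nb, is slightly above the H1 limit. The comparison is only indicative, since an experimental limit depends on the modelling of X.

Within this model the null result thus needs no cancellation by higher cumulants. Table 1 shows that the integrated cross section at HERA energies is not small, but that more than half of it lies at $|t|>0.3$ GeV$^2$. A new search should cover larger $|t|$. It should also require nucleon break-up, which removes elastic photon exchange.

The results have different ranges of validity.
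\begin{itemize}
\item Equation (\ref{any}) needs only the dipole picture and the overlap assumptions of Section 3, but it is numerically weak.
\item Equations (\ref{C}) and (\ref{gaussbound}) assume a Gaussian target. Small-$x$ evolution does not preserve this form, and it has been found to raise incoherent diffraction above the Gaussian estimate \cite{lt}.
\item Equations (\ref{tot}), (\ref{fwd}) and (\ref{bracket}) also assume the GBW form. This is crude for dipoles comparable in size to the proton. The ranges in Table 1 come from (\ref{jensen}) and do not include this model error or the 20\% error on $\Gamma_{\gamma\gamma}$.
\item Section 6 assumes independent sources. It does not cover the colour correlations of a few-parton proton, and its all-order part concerns $\sigma_+$ rather than a single meson.
\end{itemize}
The other $f_2$ helicities follow from (\ref{cross}) and (\ref{C}), and they add to the rates quoted here. Our upper bounds do not include them. A cut on the mass of X lowers the rates. We have not calculated photon exchange with break-up, which was found to be negligible for the resonances in \cite{bddn}.

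\appendix

\section{The calculation of the two-dipole correlator}

We rederive the result of \cite{bgv} in a basis that makes the positivity visible. The product $S(\vec x,\vec y)S^*(\vec x',\vec y')$ describes quarks at $\vec x,\vec y'$ and antiquarks at $\vec y,\vec x'$, in an overall colour singlet.

Let $L_{ij}$ be the covariance of the eikonal phases at the points $i$ and $j$. Averaging slice by slice gives $e^{-H}$, with $H=\frac12\sum_{i,j}L_{ij}\,T_i\cdot T_j$. On singlets $\sum_iT_i=0$, and so
\begin{equation}
H=-\frac34\sum_{i<j}G_{ij}\,T_i\cdot T_j,\qquad G_{ij}=\tfrac23(L_{ii}+L_{jj}-2L_{ij}).
\end{equation}
There are two singlet states. In the first both dipoles are colourless, and in the second both are octets.

For the two quarks, $T_x\cdot T_{y'}=\frac12(\Pi-\frac13)$, where $\Pi$ interchanges their colours. The operator $\Pi$ has eigenvalues $\pm1$ and expectation value $\frac13$ in the first state. Together with $T_x\cdot\sum_jT_j=0$, this fixes
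\begin{gather}
T_x\cdot T_y=\begin{pmatrix}-4/3&0\\0&1/6\end{pmatrix},\qquad
T_x\cdot T_{y'}=\begin{pmatrix}0&\sqrt2/3\\ \sqrt2/3&-1/3\end{pmatrix},\nonumber\\
T_x\cdot T_{x'}=\begin{pmatrix}0&-\sqrt2/3\\-\sqrt2/3&-7/6\end{pmatrix}.
\end{gather}
Complementary pairs of lines have equal matrices. Hence
\begin{equation}
\av{SS'^*}=K(F)\equiv\big[e^{-H}\big]_{11},\qquad
H=\begin{pmatrix}P&-F/\sqrt2\\-F/\sqrt2&(9\Sigma-P-5F)/8\end{pmatrix}.
\label{H}
\end{equation}
Interchanging $\vec x'$ and $\vec y'$ reverses the sign of $F$ and leaves $P$ and $\Sigma$ unchanged. So $\av{SS'}=K(-F)$, and
\begin{equation}
C=\tfrac12\big[K(F)-K(-F)\big].
\end{equation}

We now expand in the off-diagonal element. The term with $2k$ transitions has $k$ octet intervals of total length $s$ and $k+1$ singlet intervals of total length $1-s$. The corresponding volumes are $s^{k-1}/(k-1)!$ and $(1-s)^k/k!$. Thus
\begin{equation}
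K=e^{-P}+\sum_{k\ge1}\Big(\frac{F^2}2\Big)^k\int_0^1ds\,\frac{s^{k-1}(1-s)^k}{k!\,(k-1)!}\,e^{-(1-s)P-s(9\Sigma-P-5F)/8}.
\end{equation}
The part odd in $F$ is (\ref{C}).

For coinciding dipoles $P=2G$ and $\Sigma=F=G$. Diagonalising $H$ gives $K(G)=\frac19+\frac89e^{-9G/4}$ and $K(-G)=\frac13e^{-G}+\frac23e^{-5G/2}$, which proves (\ref{D}). As a check, (\ref{D}) also follows from (\ref{chars}) and Casimir scaling.

\section{The calculation of the overlap integrals}

We first bound $D/G$. The function $D''$ is a sum of three exponentials, so it has at most two real zeros, and one of them is $G=0$. Hence $D$ is first convex and then concave, and $D/G$ has a single maximum. At $G=1.8$, 1.9 and 2.0 the values of $D/G$ are 0.01780, 0.01786 and 0.01785. The maximum is below 0.0179.

For $B$ we take the Laplace transform of (\ref{B}), using $\tau=sG$ and $(1-s)G$ as variables. The second integration turns the sum over $k$ into an exponential series:
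\begin{align}
\tilde B(\lambda)&=\frac1{2(\lambda+2)^2}\int_0^\infty\frac{d\tau}{\tau}\,\sinh\frac{5\tau}8\,
\exp\Big[-\Big(\lambda+\frac78-\frac1{2(\lambda+2)}\Big)\tau\Big]\nonumber\\
&=\frac1{4(\lambda+2)^2}\,\ln\frac{(\lambda+1)(\lambda+5/2)}{\lambda\,(\lambda+9/4)}.
\end{align}
Inverting the transform gives
\begin{equation}
B(G)=\frac14\int_0^Gdu\,(G-u)\,e^{-2(G-u)}\kappa(u),\qquad
\kappa(u)=\Big(\int_0^1+\int_{9/4}^{5/2}\Big)dy\,e^{-yu}.
\end{equation}
It follows that
\begin{equation}
4e^{2G}B'(G)=\kappa(0)\,G+\int_0^Gdu\,(G-u)\,e^{2u}\kappa'(u).
\end{equation}
The right-hand side starts from zero with positive slope, and it is concave because $\kappa'<0$. So $B$ also has a single maximum. At $G=1.3$, 1.5 and 1.7 the values of $B$ are 0.0377, 0.0384 and 0.0381. The maximum is below 0.039.

For the overlap of Section 5, the variable $u=r^2/R^2$ has the distribution $ue^{-u}du$ under $\mu$. Therefore $\int d\mu\,B=-\lambda^2\tilde B'(\lambda)$ at $\lambda=1/\eta$. This equals 0.0289 for $\eta=0.843$ and 0.0174 for $\eta=3.18$, which gives the limits on $d\sigma/dt$ in Table 1.

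Finally we derive (\ref{bracket}). Either side of (\ref{jensen}) turns the lower diagonal element of (\ref{H}) into $\beta P-5F/8$, with $\beta=\frac{11}{20}$ or $\beta=\frac7{16}$. The normalised overlap is $Mr\,e^{-i\theta}e^{-r^2/R^2}/(\pi R^4)$. The factor $\vec r\cdot\vec r'$ projects onto the odd part of $K$, so the corresponding value of $\sigma$ is
\begin{equation}
\frac{\sigma_0M^2}{2\pi^2R^8}\int d^2r\,d^2r'\;\vec r\cdot\vec r'\;e^{-(r^2+r'^2)/R^2}\,K .
\end{equation}
Put $\frac12(\vec r\pm\vec r')^2=\frac12R^2\ell\,(1\pm c)$. Then $d^2r\,d^2r'\to\frac12\pi^2R^4\ell\,d\ell\,dc$ and $\vec r\cdot\vec r'=\frac12R^2\ell c$. Also $H=\eta\ell\hat H$, where
\begin{equation}
\hat H=\begin{pmatrix}1&-c/\sqrt8\\-c/\sqrt8&\beta-5c/16\end{pmatrix}.
\end{equation}
The $\ell$ integral leaves $I=\frac12\int_{-1}^1c\,dc\,[(1+\eta\hat H)^{-3}]_{11}$, which is (\ref{I}).

To evaluate $I$ we expand $[(\lambda+\eta\hat H)^{-1}]_{11}$ in powers of $c$ and differentiate twice at $\lambda=1$. With $\zeta_1=\eta/(1+\eta)$ and $\zeta_2=\eta/(1+\beta\eta)$, this gives a series of positive terms:
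\begin{equation}
I=\frac{\zeta_1^2\zeta_2}{16\eta^3}\sum_{k\ {\rm odd}}\,\sum_{l\ge0}\binom{k+l}{l}
\Big(\frac{5\zeta_2}{16}\Big)^k\Big(\frac{\zeta_1\zeta_2}8\Big)^l\,
\frac{(n_1\zeta_1+n_2\zeta_2)^2+n_1\zeta_1^2+n_2\zeta_2^2}{k+2l+4},
\end{equation}
where $n_1=l+2$ and $n_2=k+l+1$. The order in $F$ is $n=k+2l+2$. Table 2 lists the first four orders. The remainder is estimated from the ratios of successive terms.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c||c|c|c|c|c||c|}
\hline
$\eta$&$\beta$&$n=3$&$n=5$&$n=7$&$n=9$&remainder&total\\
\hline
0.843&11/20&2.42&0.37&0.04&0.005&$<0.01$&2.84\\
0.843&7/16&2.99&0.50&0.07&0.008&$<0.01$&3.57\\
3.18&11/20&1.74&0.96&0.42&0.17&0.1&3.4\\
3.18&7/16&2.76&1.89&1.02&0.50&0.4&6.6\\
\hline
\end{tabular}
\caption{Contributions to $10^3\,I(\eta,\beta)$.}
\end{center}
\end{table}

\end{document}
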